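# Operator amenability of Fourier–Stieltjes algebras: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Fourier–Stieltjes algebra $B(G)$ of a locally compact group is operator amenable if and only if, for some open subgroup $G_0$ of finite index, $B(G_0)$ is a finite direct sum of Fourier algebras of quotients of $G_0$. This proves a conjecture of Runde and Spronk up to finite index, and we show that the passage to finite index is necessary. If $G$ is discrete or compactly generated, then $B(G)$ is operator amenable only when $G$ is compact. We also characterize operator amenability of the Rajchman algebra, and we determine all operator amenability constants of $B(G)$ below $29$.

## 1. Introduction

Let $G$ be a locally compact group. We write $A(G)$, $B(G)$ and $B_r(G)$ for its Fourier, Fourier–Stieltjes and reduced Fourier–Stieltjes algebras, and $B_0(G)=B(G)\cap C_0(G)$ for its Rajchman algebra. For a completely contractive Banach algebra $A$, let $\mathrm{AM}(A)$ be the infimum of the bounds of its approximate operator diagonals. It is finite exactly when $A$ is operator amenable.

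### Previous results

Runde and Spronk [RS1] proved that $\mathrm{AM}(B(G))<5$ if and only if $G$ is compact. They conjectured that operator amenability alone forces compactness.

In [RS2] they disproved this: the groups $\mathbb Q_p^n\rtimes \mathrm{GL}_n(\mathbb Z_p)$ have constant $5$. They also characterized operator amenability of the *spine* of $B(G)$, which is a direct sum of Fourier algebras of locally compact completions of $G$ [IS]. They then proposed two statements [RS2, §3.2]:

1. $B(G)$ is operator amenable if and only if $G$ is amenable, $B(G)$ equals its spine, and the spine has finitely many summands.
2. $B_0(G)$ is never operator amenable when it is larger than $A(G)$.

Ghandehari, Hatami and Spronk [GHS] showed that finite semilattice algebras have amenability constants of the form $4n+1$, and that these give lower bounds for certain graded algebras. Ghandehari [Gh] studied amenability properties of $B_0(G)$.

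The strongest general result I know is due to Spronk [Sp]. If $B(G)$ is operator amenable, then the Eberlein compactification of $G$ has finitely many central idempotents, and the identity component of $G$ is compact. In particular, the conjecture of [RS1] holds for almost connected groups.

### New results

**Theorem A.** *For a locally compact group $G$, the following are equivalent.*

1. *$B(G)$ is operator amenable.*
2. *$B_r(G)$ is operator amenable.*
3. *There are an open normal subgroup $G_0$ of finite index and closed normal subgroups $N_1,\dots,N_n$ of $G_0$ such that*
$$B(G_0)=A(G_0/N_1)\oplus\dots\oplus A(G_0/N_n).$$
4. *There are an open subgroup $G_0$ of finite index and continuous homomorphisms $\eta_i:G_0\to H_i$, with dense range in locally compact groups, such that $B(G_0)=\sum_{i=1}^n A(H_i)\circ\eta_i$.*

*One cannot always take $G_0=G$.*

Thus the first statement from [RS2] is false as stated but true up to finite index. Its amenability hypothesis is redundant. The second statement is true.

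**Theorem B.** *$B_0(G)$ is operator amenable if and only if $G$ is amenable and $B_0(G)=A(G)$.*

The conjecture of [RS1] holds far beyond almost connected groups.

**Theorem C.** *If $B(G)$ is operator amenable, then $G$ is the union of an increasing sequence of compact open subgroups. If moreover $G$ is compactly generated, or maximally almost periodic, or has a compact conjugation-invariant neighbourhood of the identity, then $G$ is compact. In particular, for discrete $G$, the algebra $B(G)$ is operator amenable if and only if $G$ is finite.*

Let $E(G)$ be the set of projections in $W^*(G)=B(G)^*$ that are characters of $B(G)$. For a finite lattice $E$ with Möbius function $\mu$, put
$$\kappa(E)=\sum_{e\in E}\Big(\sum_{f\ge e}|\mu(e,f)|\Big)^2 .$$

**Theorem D.** *If $B(G)$ is operator amenable, then $E=E(G)$ is a finite lattice and*
$$\mathrm{AM}(B(G))\ \ge\ \kappa(E)\ \ge\ 4|E|-3 .$$
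*The first inequality is an equality if $E$ is distributive. Every number $4n+1$, $n\ge0$, equals $\mathrm{AM}(B(G))$ for some $G$. The values below $29$ are exactly $1,5,9,13,17,21,25$.*

The theorem of [RS1] corresponds to the inequality $|E|\ge2$ for non-compact $G$. I do not know whether $\mathrm{AM}(B(G))=\kappa(E)$ also holds for non-distributive $E$.

There are two main new steps. In §3 we use a virtual diagonal to produce characters. In §4 we give a criterion for a subalgebra of $B_0(H)$ to lie in $A(H)$. The overall plan is modelled on J. L. Taylor's theory of critical points in commutative measure algebras [Ta]. The counting argument in §3 develops ideas from [DP] and [RS1].

## 2. Preliminaries

Representations are continuous and unitary. Functions on a quotient of $G$ are regarded as functions on $G$. A *state* in $B(G)$ is a positive definite function of norm one. We write $\mathbf 1$ for the constant function and $p^\perp=1-p$.

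An *invariant subspace* is a closed subspace of $B(G)$ stable under left and right translations. These are the spaces $z\cdot B(G)$, where $z$ is a central projection of $W^*(G)$ [RS1, Lemma 2.2]. They are therefore completely complemented. Also, an invariant subspace of a finite direct sum of invariant subspaces is the sum of its intersections with the summands.

An *invariant algebra* is a nonzero invariant subspace $A$ that is a subalgebra. Its dual $M=zW^*(G)$ is a von Neumann algebra, and $(A\hat\otimes A)^*=M\bar\otimes M$ [ER, Theorem 7.2.4]. The adjoint of multiplication is a normal unital $*$-homomorphism $\Gamma:M\to M\bar\otimes M$, invariant under the flip. The characters of $A$ are the nonzero $s\in M$ with $\Gamma(s)=s\otimes s$. The adjoint of multiplication by $u\in A$ is
$$T_u=(u\otimes\mathrm{id})\Gamma .$$
It is unital and completely positive if $u$ is a state, and $\Gamma T_u=(T_u\otimes\mathrm{id})\Gamma$.

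We use the following standard facts freely.

* Operator amenability passes to images under completely contractive surjective homomorphisms, without increase of $\mathrm{AM}$. It passes to completely complemented ideals. If such an ideal and the corresponding quotient are operator amenable, so is the algebra. See [RS1, RS2].
* $A(H)$ is operator amenable if and only if $H$ is amenable. In that case it has a contractive approximate operator diagonal [Ru].
* $A(H)$ has spectrum $H$, and every proper closed ideal has a common zero. Its elements restrict to elements of the Fourier algebra of any closed subgroup. If $K$ is a compact normal subgroup, then $A(H/K)$ consists of the $K$-invariant elements of $A(H)$. Extension by zero from an open subgroup preserves membership in $A$, $B$ and $B_0$. See [Ey].
* A character of an ideal in a commutative algebra extends uniquely to a character of the algebra.
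* (Kakutani–Kodaira.) In a $\sigma$-compact locally compact group $H$, every countable intersection of identity neighbourhoods contains a compact normal subgroup $K$ with $H/K$ second countable.

A *completion* of $G$ is a continuous homomorphism $\eta:G\to H$ with dense range in a locally compact group. Then $A_\eta=A(H)\circ\eta$ is an invariant algebra, completely isometric to $A(H)$. Its only invariant ideals are $0$ and $A_\eta$.

Let $\mathcal B_\eta$ be the family of subsets of $G$ with relatively compact image under $\eta$. Given another completion $\eta':G\to H'$, let $\eta\sqcup\eta'$ be the map $(\eta,\eta')$ into the closure of its range.

**Lemma 2.1** (compare [IS]).

(a) *If $C_0(H)\circ\eta$ and $C_0(H')\circ\eta'$ have a nonzero common element, then $\mathcal B_\eta=\mathcal B_{\eta'}$.*

(b) *$A_\eta A_{\eta'}\subset A_{\eta\sqcup\eta'}$ and $\mathcal B_{\eta\sqcup\eta'}=\mathcal B_\eta\cap\mathcal B_{\eta'}$.*

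(c) *If $\mathcal B_\eta=\mathcal B_{\eta'}$, then $A_\eta+A_{\eta'}\subset A_{\eta\sqcup\eta'}$.*

*Proof.* (a) Let $u$ be the common element and let $0<\varepsilon<\|u\|_\infty$. Each family consists of the sets covered by finitely many left translates of $\{|u|>\varepsilon\}$.

(b) Restrict elementary tensors in $A(H\times H')$ to the closure $H''$ of the range of $(\eta,\eta')$. The second assertion is clear.

(c) Let $O\subset H$ be open and relatively compact. Its preimage in $H''$ lies in the closure of the image of $\eta^{-1}(O)$, which is compact by (b). So $H''\to H$ is proper with dense range. It is therefore the quotient map by a compact normal subgroup, and $A_\eta\subset A_{\eta\sqcup\eta'}$. The same applies to $\eta'$. ∎

## 3. Decreasing elements

Let $A$ be an invariant algebra and $M=A^*$. Call a self-adjoint $x\in M$ *decreasing* if $\Gamma(x)\le x\otimes1$, or equivalently $\Gamma(x)\le1\otimes x$.

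In this section $A$ is operator amenable. Fix a virtual operator diagonal $D\in(M\bar\otimes M)^*$ and put $C=\|D\|\ge1$. For $u\in A$ and $x\in M$ we have
$$D_u:=D\circ(T_u\otimes\mathrm{id})=D\circ(\mathrm{id}\otimes T_u),\qquad D_u(\Gamma(x))=\langle x,u\rangle. \tag{3.1}$$

**Lemma 3.1.** *Let $a\le b<c\le d$ be projections in $M$ with*
$$\|\Gamma(a)(b^\perp\otimes1)\|\le\delta,\qquad \|\Gamma(c)(d^\perp\otimes1)\|\le\delta .$$
*Put $R=1\otimes(d-a)$. There is a contraction $y=RyR$ in $M\bar\otimes M$ with $|D(y)-1|\le4C\delta$.*

*Proof.* Choose a state $u\in A$ supported by $c-b$. Put $X=\Gamma(c-b)$, $P=1\otimes d$ and $Q=1\otimes a$. Then $D_u(X)=1$. The second hypothesis and flip invariance give $\|X-PXP\|\le2\delta$.

Since $u$ is supported by $b^\perp$, the first hypothesis gives
$$\|T_ua\|=\big\|(u\otimes\mathrm{id})\big((b^\perp\otimes1)\Gamma(a)(b^\perp\otimes1)\big)\big\|\le\delta^2 .$$
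Let $\Phi=\mathrm{id}\otimes T_u$. For every contraction $Y$, the Schwarz inequality gives
$$\Phi(YQ)^*\Phi(YQ)\le\Phi(Q)\le\delta^2 .$$
Hence $|D_u(YQ)|\le C\delta$, and likewise $|D_u(QY)|\le C\delta$. As $PXP-RXR=QXP+RXQ$, we obtain $|D_u(RXR)-1|\le4C\delta$. Take
$$y=(T_u\otimes\mathrm{id})(RXR)=R\,(T_u\otimes\mathrm{id})(X)\,R. \qquad ∎$$

**Lemma 3.2.**

(a) *If $0=p_0<p_1<\dots<p_n$ are decreasing projections, then $n\le C$.*

(b) *If $x$ is decreasing, then the maximum of its spectrum is an isolated point of the spectrum, and the corresponding spectral projection is decreasing.*

*Proof.* (a) Apply Lemma 3.1 with $a=b=p_{j-1}$, $c=d=p_j$ and $\delta=0$. The resulting $n$ contractions lie in orthogonal corners. Their sum is a contraction on which $D$ takes the value $n$.

(b) Put $w=(\max\operatorname{sp}x)1-x\ge0$ and $p_t=1_{[0,t]}(w)$. Then $w\otimes1\le\Gamma(w)$. For $0\le s<t$,
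$$t\,\Gamma(p_s)(p_t^\perp\otimes1)\Gamma(p_s)\le\Gamma(p_s)(w\otimes1)\Gamma(p_s)\le\Gamma(p_swp_s)\le s .$$
Therefore
$$\|\Gamma(p_s)(p_t^\perp\otimes1)\|\le\sqrt{s/t}. \tag{3.2}$$

Suppose $0$ is not isolated in $\operatorname{sp}w$. Let $\delta=1/(8C)$. Choose positive points $t_1,t_2,\dots$ of $\operatorname{sp}w$ such that the intervals $(\delta^2t_j/2,\ 2t_j/\delta^2]$ are disjoint. By (3.2), Lemma 3.1 applies to
$$p_{\delta^2t_j/2}\le p_{t_j/2}<p_{2t_j}\le p_{2t_j/\delta^2}.$$
We obtain infinitely many contractions $y_j$ in orthogonal corners with $\operatorname{Re}D(y_j)\ge1/2$. This contradicts the boundedness of $D$.

Thus $p_t=p_0\ne0$ for small $t>0$. Now (3.2) with $s=0$ shows that $p_0$ is decreasing. ∎

**Proposition 3.3.** *Every nonzero decreasing projection dominates a projection that is a character of $A$. Consequently, if all characters of $A$ are unitary in $M$, then every decreasing element of $M$ is scalar.*

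*Proof.* By Lemma 3.2(a), it suffices to consider a minimal nonzero decreasing projection $p$. Let $u\in A$ be a state and $x=T_up$. Then $0\le x\le p$, and
$$\Gamma(x)=(T_u\otimes\mathrm{id})\Gamma(p)\le x\otimes1 .$$
If $x\ne0$, its top spectral projection is nonzero, decreasing and dominated by $p$. It therefore equals $p$. In either case $x\in\mathbb Cp$.

States span $A$, so $\Gamma(p)=\chi\otimes p$ for some $\chi\in M$. Flip invariance gives $\chi\in\mathbb Cp$. The projection $\Gamma(p)$ is nonzero by (3.1), so $\Gamma(p)=p\otimes p$.

If all characters are unitary, then $1$ is the only nonzero decreasing projection. The last assertion now follows from Lemma 3.2(b). ∎

## 4. A criterion for lying in the Fourier algebra

The next result does not involve amenability.

**Proposition 4.1.** *Let $H$ be $\sigma$-compact and let $A\subset B_0(H)$ be an invariant algebra. If every decreasing element in the centre of $M=A^*$ is scalar, then $A\subset A(H)$.*

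*Proof.* If $z\cdot A$ is an invariant ideal, then $\Gamma(z^\perp)(z\otimes1)=0$. So $z^\perp$ is decreasing, and $z\in\{0,1\}$. Since $A\cap A(H)$ is an invariant ideal of $A$, it suffices to derive a contradiction from the assumption $A\cap A(H)=0$. Fix a state $u\in A$.

**Step 1: weights.** Choose increasing compact identity neighbourhoods $Q_j$ whose interiors cover $H$. Choose finite sets $S_j$ with $Q_1Q_j\subset S_jQ_1$, and numbers $\beta_j>0$ with $\sum_j\beta_j|S_j|<1$. Put
$$\rho=\sum_{k\ge1}\ \sum_{j_1,\dots,j_k}\beta_{j_1}\cdots\beta_{j_k}\,1_{Q_{j_1}\cdots Q_{j_k}} .$$
Since $Q_{j_1}\cdots Q_{j_k}\subset S_{j_1}\cdots S_{j_k}Q_1$, the function $\rho$ is integrable for left Haar measure. It is at least $\beta_j$ on $Q_j$. For $g\in Q_j$, both $\rho(gx)$ and $\rho(xg)$ are at least $\beta_j\rho(x)$.

Let $\rho_n=\min(1,n\rho)$. On each compact set, $\rho_n=1$ for large $n$. For $g,g'\in H$ there is a constant $c(g,g')$, independent of $n$, with
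$$\|v(g\,\cdot\,g')\|_{L^2(\rho_n)}\le c(g,g')\,\|v\|_{L^2(\rho_n)}\qquad(v\in A). \tag{4.1}$$

**Step 2: the critical scale.** For $t>0$ put
$$k_n(t)=\inf_{w\in A}\big(\|u-w\|+t\|w\|_{L^2(\rho_n)}\big).$$
We claim that, for fixed $t$, we have $k_n(t)>1/2$ for large $n$.

Choose a probability density $\varphi\in C_c(H)$ with $|\int\varphi u|>1/2$. The central projection $z_A\in W^*(H)$ of $A$ vanishes in the regular representation $\lambda$, because $A\cap A(H)=0$. By Kaplansky's density theorem there are $F_\alpha\in C_c(H)$, of norm at most one in $C^*(H)$, converging $\sigma$-strongly to $z_A$. Then $\|F_\alpha*\varphi\|_2=\|\lambda(F_\alpha)\varphi\|_2\to0$ and $\int(F_\alpha*\varphi)u\to\int\varphi u$. So there is $F\in C_c(H)$ with
$$\|F\|_{C^*(H)}\le1,\qquad\|F\|_2\le t,\qquad\Big|\int Fu\Big|>\tfrac12 .$$
Once $\rho_n=1$ on the support of $F$, we have $|\int Fu|\le\|u-w\|+t\|w\|_{L^2(\rho_n)}$ for all $w\in A$. This proves the claim.

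Each $k_n$ is nondecreasing and concave, hence continuous, and $k_n(t)\to0$ as $t\to0$. After discarding finitely many $n$, choose $t_n>0$ with $k_n(t_n)=1/2$. The claim shows that $t_n\to0$. Write
$$|v|_n=t_n\|v\|_{L^2(\rho_n)} .$$

**Step 3: a convex set.** Call a bounded sequence $(x_n)$ in $M$ *tame* if, for some $R$,
$$|\langle x_n,v\rangle|\le R\,|v|_n\qquad\text{for all $n$ and all $v\in A$}.$$
Fix a free ultrafilter. Let $\Lambda$ be the weak\* closure of the set of weak\* ultralimits of tame sequences of contractions. We show that
$$\text{some }x\in\Lambda\text{ has }\langle x,u\rangle=\tfrac12,\qquad\text{and every }x\in\Lambda\text{ has }|\langle x,u^3\rangle|\le\tfrac49. \tag{4.2}$$

The seminorm $v\mapsto\inf_w(\|v-w\|+|w|_n)$ is dominated by both $\|\cdot\|$ and $|\cdot|_n$, and equals $1/2$ at $u$. The Hahn–Banach theorem gives a tame sequence of contractions with $\langle x_n,u\rangle=1/2$. This proves the first assertion.

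For the second, choose $w_n\in A$ with $\|u-w_n\|+|w_n|_n\le2/3$. Then $\|w_n\|\le2$ and $\|2u-w_n\|\le2$. For a compact set $Q\subset H$ of Haar measure $|Q|$,
$$|uw_n|_n\le2t_n|Q|^{1/2}+\sup_{H\setminus Q}|u| .$$
Since $t_n\to0$ and $u\in C_0(H)$, we get $|uw_n|_n\to0$. Now write
$$u^3=u(u-w_n)^2+uw_n(2u-w_n).$$
The first term has norm at most $4/9$. The seminorm $|\cdot|_n$ of the second tends to zero. This proves (4.2).

**Step 4: stability of $\Lambda$.** Represent $M$ faithfully and normally on a Hilbert space. Given orthonormal vectors $\xi_1,\dots,\xi_m$, put $u_{jk}=\langle\,\cdot\,\xi_k,\xi_j\rangle\in A$ and
$$\Theta(x)=[T_{u_{jk}}x]_{j,k}\in M_m(M).$$
This is a compression of $\Gamma(x)$, so $\Theta$ is positive and contractive. We claim that, for every row contraction $a$ and column contraction $b$ over $M$,
$$a\operatorname{diag}(x_1,\dots,x_m)\,b\in\Lambda\quad\text{and}\quad a\,\Theta(x)\,b\in\Lambda\qquad(x,x_1,\dots,x_m\in\Lambda). \tag{4.3}$$

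Let $M_0$ be the linear span of the image of $H$ in $M$. Tame sequences form a vector space. By (4.1), it is stable under left and right multiplication by $M_0$. It is stable under each $T_w$, since $|wv|_n\le\|w\|_\infty|v|_n$. This proves (4.3) when $a$ and $b$ have entries in $M_0$. The general case follows from Kaplansky's theorem in $M_m(M)$, approximating $a$ and $b$ one at a time.

**Step 5: the largest element of $\Lambda$.** By (4.3), the positive central elements of $\Lambda$ are closed under finite maxima. Since $\Lambda$ is weak\* closed, there is a largest one, say $h$. We claim that
$$|x|\le h\qquad(x\in\Lambda). \tag{4.4}$$

Let $t>0$ and $p=1_{[t,\infty)}(|x|)$. Polar decomposition and (4.3) give $tp\in\Lambda$. The central support of $p$ can be written as $z(p)=\sum_iv_iv_i^*$, with partial isometries satisfying $v_i^*v_i\le p$. By (4.3), the finite partial sums of $\sum_iv_i(tp)v_i^*$ lie in $\Lambda$. Hence $tz(p)\in\Lambda$, and so $tp\le h$. This holds for all $t$, and $h$ commutes with $|x|$. Thus (4.4) follows.

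By (4.3) and (4.4), $b^*\Theta(h)b\le h$ for every column contraction $b$. Since $h$ is central, polar decomposition gives $b^*\Theta(h)b\le b^*(1_m\otimes h)b$ for every column $b$. By the usual positivity criterion for matrices over a C\*-algebra, $\Theta(h)\le1_m\otimes h$. The vectors $\xi_j$ were arbitrary, so $\Gamma(h)\le1\otimes h$.

By hypothesis, $h$ is a scalar. The first part of (4.2), together with (4.4), gives $h\ge1/2$. Since $u^3$ is a state, the second part gives $h\le4/9$. This is a contradiction. ∎

## 5. The structure of operator amenable algebras

### 5.1. Decomposition along idempotent characters

Let $B\subset B(G)$ be an operator amenable invariant algebra containing $\mathbf 1$. Let $M=B^*$, and let $D$ and $C$ be as in §3. The functional $\mathbf 1$ is multiplicative on $M$ and equals $1$ on every character of $B$. So the characters of $B$ are closed under products and adjoints. Let $E(B)$ be the set of characters that are projections.

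**Lemma 5.1.** *Every positive character of $B$ is a projection. The set $E(B)$ is a finite lattice of commuting projections, whose meet is the product.*

*Proof.* If $s$ is a character, then $T_us=\langle s,u\rangle s$. So (3.1) gives, for characters $s$ and $s'$,
$$D(s\otimes s')=\begin{cases}1,&s=s',\\0,&s\ne s'.\end{cases} \tag{5.1}$$
Distinct characters are therefore at distance at least $1/C$. If $s\ge0$, then $t\mapsto s^t$ $(t>0)$ is a norm-continuous path of characters. It must be constant, so $s$ is a projection.

For $e,f\in E(B)$, the positive character $efe$ is a projection. Thus $\|e^\perp fe\|^2=\|efe-(efe)^2\|=0$, and $e$ commutes with $f$.

Let $e_1,\dots,e_n\in E(B)$ be distinct, ordered so that $e_j\not\le e_i$ for $i<j$. Characters are linearly independent, so $e_j\prod_{i<j}(1-e_i)\ne0$. The suprema $e_1\vee\dots\vee e_j$ in $M$ are therefore distinct, and each is a nonzero decreasing projection. Lemma 3.2(a) gives $n\le C$. Finally, a finite meet-semilattice with a largest element is a lattice. ∎

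The group $G$ acts on $E(B)$ by conjugation. The kernel $G_0$ of this action is closed, normal and of finite index, hence open. The adjoint of the restriction map $B\to B|_{G_0}$ is an injective $*$-homomorphism taking characters to characters. Therefore
$$B|_{G_0}\text{ is operator amenable, and }E(B|_{G_0})\text{ is central}. \tag{5.2}$$

Suppose now that $E=E(B)$ is central. Write $\sqcup$ for its join, and put
$$q_e=e\prod_{f<e}(1-f),\qquad A_e=q_e\cdot B .$$
The $q_e$ are nonzero orthogonal projections, and $e=\sum_{f\le e}q_f$. Since $\Gamma(e)=e\otimes e$, the map $P_e:u\mapsto e\cdot u$ is a completely contractive homomorphism. It is the identity on $A_f$ if $f\le e$, and zero on $A_f$ otherwise. It follows that
$$B=\bigoplus_{e\in E}A_e,\qquad A_eA_f\subset A_{e\sqcup f}. \tag{5.3}$$
A grading of this kind also appears in [Sp].

**Proposition 5.2.** *Suppose that $G$ is $\sigma$-compact and $E(B)$ is central. For each $e\in E(B)$, the map $\eta_e(g)=gq_e$ defines a completion $\eta_e:G\to H_e$, with $H_e$ $\sigma$-compact, such that $A_e\subset A_{\eta_e}$.*

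*Proof.* The algebra $A_e$ is a completely complemented ideal of $P_eB$, so it is operator amenable.

Let $\chi$ be a character of $A_e$. Extend it to $P_eB$ and compose with $P_e$. This gives a character $s=se$ of $B$ with $\chi=sq_e$. By Lemma 5.1, $s^*s$ and $ss^*$ belong to $E$. They are dominated by $e$ and do not annihilate $q_e$, so both equal $e$. Thus $\chi$ is unitary in $q_eM=A_e^*$. By Proposition 3.3, every decreasing element of $A_e^*$ is scalar.

The spectrum of $A_e$ is now a subgroup of the unitary group of $q_eM$. It is locally compact in the weak\* topology, which is a group topology on unitaries. Let $H_e$ be the closure of $\eta_e(G)$ in the spectrum. It is $\sigma$-compact, since $H_e=\eta_e(G)U$ for any compact identity neighbourhood $U$.

The inclusion $H_e\subset q_eM$ is a representation that generates $q_eM$. Hence the Gelfand transform identifies $A_e$ with an invariant algebra in $B_0(H_e)$, having the same dual and the same map $\Gamma$. Apply Proposition 4.1. ∎

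**Proof of Theorem B.** Sufficiency is Ruan's theorem. Suppose $B_0(G)$ is operator amenable. Then so is its ideal $A(G)$, and $G$ is amenable.

Let $u\in B_0(G)$. It vanishes outside a $\sigma$-compact open subgroup $L$. The algebra $B_0(L)+\mathbb C\mathbf 1$ is operator amenable. By (5.2), Proposition 5.2 applies to $B_0(L_0)+\mathbb C\mathbf 1$ for some open subgroup $L_0$ of finite index in $L$.

If $A_e\cap B_0(L_0)\ne0$, then Lemma 2.1(a) and (c) give
$$A_e\subset A_{\eta_e}\subset A_{\eta_e\sqcup\mathrm{id}}=A(L_0).$$
Hence $B_0(L_0)=A(L_0)$. The function $u$ is a finite sum of translates of elements of $B_0(L_0)$ extended by zero. So $u\in A(G)$. ∎

### 5.2. Necessity in Theorem A

**Lemma 5.3.** *If $B(G)$ is operator amenable, then $G$ is amenable and $\sigma$-compact.*

*Proof.* Amenability follows by considering the ideal $A(G)$.

For an open subgroup $L$, let $p_L\in W^*(L)\subset W^*(G)$ be the projection onto the closed span of the finite-dimensional $L$-subrepresentations. By [RS1, Theorem 2.3], $p_L\in E(G)$. If $L\subset L'$, then $p_{L'}\le p_L$.

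The inequality is strict if $[L':L]=\infty$. Indeed, $p_L$ fixes $\delta_L\in\ell^2(G/L)$. On the other hand, $p_{L'}\delta_L=0$, because an $L'$-invariant finite-rank projection on $\ell^2(L'/L)$ has constant diagonal and so vanishes.

A group that is not $\sigma$-compact contains an infinite ascending chain of $\sigma$-compact open subgroups, each of infinite index in the next. This contradicts the finiteness of $E(G)$. ∎

A C\*-algebra is *scattered* if every positive functional is a countable sum of pure ones. Every nonzero quotient $\mathcal A$ of a scattered C\*-algebra contains a nonzero projection $p$ with $p\mathcal Ap=\mathbb Cp$ ([Je]; see also [GK]).

**Lemma 5.4.** *If $G$ is amenable and $C^*(G)$ is scattered, then every completion $\eta:G\to H$ is an open surjection.*

*Proof.* Both hypotheses pass to $G/\ker\eta$, so we may assume that $\eta$ is injective. We first show that $\sigma=\lambda_H\circ\eta$ is faithful on $C^*(G)$ (compare [BLS]).

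Fix a compact identity neighbourhood $V\subset G$. For a compact identity neighbourhood $U\subset H$, let $\xi_U$ be the positive multiple of $1_U$ for which $\varphi_U=\langle\sigma(\cdot)\xi_U,\xi_U\rangle$ has integral $1$ over $V$. As $U$ shrinks, the nonnegative function $\varphi_U$ eventually vanishes on any given compact subset of $G\setminus\{1\}$. So $\int F\varphi_U\to F(1)$ for $F\in C_c(G)$.

Applying this to $F^**F$ gives $\|\sigma(F)\xi_U\|\to\|F\|_2$. Hence $\|F*F'\|_2\le\|\sigma(F)\|\,\|F'\|_2$ for $F,F'\in C_c(G)$. Thus $\sigma$ weakly contains $\lambda_G$. By amenability, both are faithful on $C^*(G)$.

Choose a nonzero projection $p$ with $pC^*(G)p=\mathbb Cp$. The state $v$ defined by $pap=v(a)p$ is a vector state in every faithful representation. So $v\in A(G)\cap A_\eta$. By Lemma 2.1(a), $\eta$ is proper. Being injective with dense range, it is a homeomorphism. ∎

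**Proposition 5.5.** *Suppose $B(G)$ is operator amenable and $E=E(G)$ is central. Put $N_e=\{g\in G:ge=e\}$. Then $C^*(G)$ is scattered, and*
$$A_e=A(G/N_e),\qquad B(G/N_e)=\bigoplus_{f\le e}A(G/N_f)\qquad(e\in E).$$

*Proof.* For any completion $\eta$, the invariant ideal $A_\eta\cap\ker P_f$ is $0$ or $A_\eta$. So each $P_f$ acts on $A_\eta$ as the identity or as zero. Thus $A_\eta$ lies in a single summand of (5.3). Lemma 5.3 and Proposition 5.2 now give $A_e=A_{\eta_e}$.

Suppose $B_0(H_e)\circ\eta_e$ meets $A_f$ nontrivially. By Lemma 2.1(a) and (c), both $A_e$ and $A_f$ lie in $A_{\eta_e\sqcup\eta_f}$, so $e=f$. Therefore $B_0(H_e)=A(H_e)$.

We use the theorem of Baggett and Taylor [BT, Theorem 2.1]: if $H$ is second countable and $B_0(H)=A(H)$, then the regular representation of $H$ is a direct sum of irreducibles.

By Kakutani–Kodaira, each state in $A(H_e)$ lies in $A(H_e/K)$ for a compact normal subgroup $K$ with second countable quotient. This quotient also satisfies $B_0=A$. So the state is a countable sum of pure positive functionals, and these remain pure on $G$. By (5.3), $C^*(G)$ is scattered. Lemma 5.4 now gives $A_e=A(G/\ker\eta_e)$.

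Clearly $N_e\subset\ker\eta_e$. Conversely, suppose $gq_e=q_e$. The characters $ge$ and $e$ agree and are nonzero on the ideal $A_e$ of $P_eB(G)$, and both vanish on $\ker P_e$. So $ge=e$. Thus $\ker\eta_e=N_e$.

If $f\le e$, then $N_e\subset N_f$, and so $A_f\subset B(G/N_e)$. Conversely, let $0\ne u\in A_f\cap B(G/N_e)$. Choose $v\in A_e$ with $uv\ne0$. Then $uv\in A_e\cap A_{e\sqcup f}$, so $f\le e$. ∎

Together with (5.2), this proves (1)⇒(3) in Theorem A. The implication (3)⇒(4) is trivial. As observed in [RS1], each of (1) and (2) makes the ideal $A(G)$ operator amenable. Then $G$ is amenable and $B_r(G)=B(G)$. So (1)⇔(2).

## 6. Sufficiency, and examples

**Lemma 6.1.** *If $B_r(H)=A(H)$, then $H$ is compact.*

*Proof.* Take $F=F^*\ge0$ in $C_c(H)$, strictly positive on a prescribed compact identity neighbourhood. Let $L$ be the open subgroup generated by $\{F>0\}$. Put $T=\lambda(F)$ and $r=\|T\|$.

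Since $|\langle T\xi,\xi\rangle|\le\langle T|\xi|,|\xi|\rangle$, some state of $C_r^*(H)$ takes the value $r$ at $T$. By hypothesis this state is normal on $VN(H)$, so $r$ is an eigenvalue of $T$. The operator $T$ preserves each $L^2(Lg)$ and commutes with right translations. Hence $V=\ker(T-r)\cap L^2(L)$ is nonzero.

We apply the Perron–Frobenius argument. The space $V$ is stable under complex conjugation and under $\xi\mapsto|\xi|$. A nonzero $\xi\ge0$ in $V$ equals $r^{-1}F*\xi$, so it is continuous and strictly positive on $L$. Thus every real element of $V$ has constant sign, and $\dim V=1$.

The right regular representation of $L$ preserves $V$. It therefore has a coefficient of constant modulus one, which forces $L$ to be compact. So $H$ is a directed union of compact open subgroups and is amenable. Then $\mathbf 1\in B_r(H)=A(H)$, and $H$ is compact. ∎

Suppose $B(G)=\sum_{i=1}^nA_{\eta_i}$. By Lemma 2.1(c), we may merge terms until the families $\mathcal B_{\eta_i}$ are distinct. Order the indices by declaring $i\le j$ when $\mathcal B_{\eta_i}\supset\mathcal B_{\eta_j}$.

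**Proposition 6.2.** *In this situation $B(G)$ is operator amenable. Moreover, $E(G)$ is central and order isomorphic to the index set.*

*Proof.* Write $A_i=A_{\eta_i}$. By Lemma 2.1(a), the sum is direct, and every $A_\eta$ lies in a summand $A_k$ with $\mathcal B_{\eta_k}=\mathcal B_\eta$. By Lemma 2.1(b), the index set has joins and $A_iA_j\subset A_{i\sqcup j}$.

*The group is amenable.* The invariant ideal $B_r(G)$ contains every $A_j$ that it meets nontrivially. Choose $i$ minimal with $A_i\subset B_r(G)$. States of $B_r(H_i)$ are locally uniform limits of states of $A(H_i)$, so $B_r(H_i)\circ\eta_i\subset B_r(G)$.

Suppose $B_r(H_i)\circ\eta_i$ meets $A_j$ nontrivially. Then $A_j\subset B_r(G)$. Multiplying by a suitable element of $A_i$ shows that $A_i\cap A_{i\sqcup j}\ne0$, so $j\le i$. By minimality, $j=i$. Hence $B_r(H_i)=A(H_i)$. Lemma 6.1 gives $\mathbf 1\in A_i\subset B_r(G)$, so $G$ is amenable.

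*The algebra is operator amenable.* We argue as in [RS2, Proposition 3.1]. Each $H_j$ is amenable, so each $A_j$ is operator amenable. Adding the summands one at a time, larger indices first, gives a chain of completely complemented ideals with successive quotients $A_j$.

*The idempotent characters.* Let $e_k$ be the central projection of $\bigoplus_{j\le k}A_j$. The grading shows that $e_k\in E(G)$. Conversely, let $e\in E(G)$. The indices $j$ with $e|_{A_j}\ne0$ are closed under joins, so there is a largest one, say $k$. The character $e|_{A_k}$ is both a unitary and a projection in $VN(H_k)$, so it equals $1$. Thus $e$ and $e_k$ agree on the ideal $A_k$ of $\bigoplus_{j\le k}A_j$, and $e=e_k$. ∎

If $G_0$ is open of finite index in $G$, then $B(G)$ is a finite direct sum of ideals completely isomorphic to $B(G_0)$, one for each coset. So Proposition 6.2 proves (4)⇒(1).

**Examples 6.3.** Let $G=V\rtimes K$, where $V=\mathbb Q_p^n$ and $K\subset\mathrm{GL}_n(\mathbb Z_p)$ is a closed subgroup acting in the standard way on the dual $\hat V=\mathbb Q_p^n$. Suppose every orbit in $\hat V$ is an open subset of one of finitely many $K$-invariant subspaces $W_i$. We claim that
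$$B(G)=\sum_iA(G/W_i^\perp).$$

Let $\pi$ be a representation of $G$, and let $P$ be the spectral measure of $\pi|_V$. There are countably many orbits, so we may assume that $P$ is carried by one orbit $O$, open in $W_i$. Then $\pi$ factors through $G/W_i^\perp$.

Haar measure of $W_i$ restricts to the $K$-invariant measure on $O$. If $Y\subset O$ is null, Fubini's theorem gives $\int_K\|P(Y)\pi(k)\xi\|^2\,dk=0$ for every vector $\xi$. So $P(Y)=0$. Hence $\pi|_V$ embeds in a multiple of the regular representation of $V/W_i^\perp$. Since $K$ is compact, $\pi$ embeds in $\mathrm{Ind}_V^G(\pi|_V)$, and therefore in a multiple of the regular representation of $G/W_i^\perp$. This proves the claim.

(a) Let $K$ consist of all upper triangular matrices in $\mathrm{GL}_n(\mathbb Z_p)$, and let $W_0\subset\dots\subset W_n$ be the standard flag. If $x\in W_k\setminus W_{k-1}$, varying the $k$-th column shows that the orbit of $x$ is open in $W_k$. So $B(G)$ is operator amenable, and $E(G)$ is a chain with $n+1$ elements. The case $n=1$ is in [RS2].

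(b) Let $n=2$ and let $K$ be the diagonal group. The subspaces are $0$, the two axes and the plane. So $B(G)$ is operator amenable, and hence so is $B(G')$, where $G'=G\rtimes\mathbb Z/2$ and $\mathbb Z/2$ swaps the coordinates. The swap exchanges two elements of $E(G)\subset E(G')$, so $E(G')$ is not central. By Proposition 6.2, $B(G')$ is not a finite sum of algebras $A_\eta$.

Example (b) completes the proof of Theorem A.

## 7. Proof of Theorem C

Let $B(G)$ be operator amenable. Each of the three extra hypotheses passes to open subgroups of finite index. So, in proving that they imply compactness, we may assume that Proposition 5.5 applies. Let $o$ be the least element of $E$. Since $\mathbf 1\in A_o$, the group $G/N_e$ is compact exactly when $e=o$.

**Maximally almost periodic groups.** The coefficients of a finite-dimensional irreducible representation lie in some $A(G/N_e)$. This forces $G/N_e$ to be compact, so $e=o$. If these representations separate points, then $N_o$ is trivial and $G$ is compact.

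**Groups with a compact invariant neighbourhood $U$.** Such a group is unimodular, and the vector $1_U$ defines a nonzero normal finite trace on $VN(G)$. Since $C^*(G)$ is scattered, $VN(G)$ is a direct sum of type I factors. One of them must be finite-dimensional, so $G$ is compact. (This implication is due to K. F. Taylor [KT].)

**Compactly generated groups.** Suppose $G$ is compactly generated and not compact. Then $o\ne1$, so some $e\in E$ covers $o$. Put $H=G/N_e$ and $N=N_o/N_e$. The group $H$ is amenable, compactly generated and non-compact, the quotient $H/N$ is compact, and
$$B(H)=A(H)\oplus A(H/N). \tag{7.1}$$
These properties persist when we divide by a compact normal subgroup, as one sees by averaging over it. We may therefore assume that $H$ is second countable. Then $B(H)$ is separable.

We claim that every continuous homomorphism $\alpha:N\to\mathbb R$ is zero. Suppose $\alpha(n_0)\ne0$. The conjugate $\alpha^h=\alpha(h^{-1}\cdot h)$ depends only on $hN$, so we can normalize to get $\max_h|\alpha^h(n_0)|=1$. For $0<t<1$, consider the compact orbit of characters
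$$O_t=\{\exp(it\alpha^h):h\in H\}.$$
These orbits are pairwise disjoint, since $t=\max_{\chi\in O_t}|\arg\chi(n_0)|$.

Let $u_t$ be a vector state of $\mathrm{Ind}_N^H\exp(it\alpha)$. Its restriction to $N$ is the Fourier–Stieltjes transform of a probability measure on $O_t$. Hence $\|u_t-u_s\|=2$ for $s\ne t$. This contradicts separability and proves the claim.

In particular, the modular function of $H$ factors through the compact group $H/N$, so $H$ is unimodular. We now use two published results on reduced cohomology.

* A second countable, compactly generated group without property (T) has an irreducible representation $\pi$ with $\overline H^1(H,\pi)\ne0$ (Shalom [Sh]; see [BHV, Theorem 3.2.1]).
* A second countable, unimodular, amenable, non-compact group satisfies $\overline H^1(H,L^2(H))=0$ ([KPV, Theorem C and the remark after Corollary E]).

Our group $H$ is amenable and non-compact, so it does not have property (T). Take $\pi$ as in the first result. By the second, $\pi$ is not a subrepresentation of the regular representation. By (7.1), $\pi$ is trivial on $N$.

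Every continuous cocycle for $\pi$ then restricts to a homomorphism on $N$, which is zero by the claim. So the cocycle factors through the compact group $H/N$ and is a coboundary. This contradicts the choice of $\pi$.

**General groups.** Operator amenability of $B(G)$ passes to open subgroups by restriction. By the previous case, every compact identity neighbourhood generates a compact open subgroup. Since $G$ is $\sigma$-compact by Lemma 5.3, Theorem C follows. ∎

## 8. Proof of Theorem D

**Lemma 8.1.** *If $G_0$ is an open normal subgroup of finite index in $G$, then $E(G)=E(G_0)$ and $\mathrm{AM}(B(G))=\mathrm{AM}(B(G_0))$.*

*Proof.* Restriction gives $E(G_0)\subset E(G)$ and $\mathrm{AM}(B(G_0))\le\mathrm{AM}(B(G))$. Let $\mathbb E:W^*(G)\to W^*(G_0)$ be the conditional expectation adjoint to extension by zero, $u\mapsto u^\circ$.

An element $e\in E(G)$ restricts to a positive character of $B(G/G_0)$, which must be evaluation at the identity. So $\langle e,1_{G_0}\rangle=1$. Hence $e=\mathbb Ee\in E(G_0)$.

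Let $t_1,\dots,t_m$ be coset representatives, and put $W=\sum_jt_j\otimes t_j$. The map
$$\Phi(y)=m^{-1}(\mathbb E\otimes\mathbb E)(WyW^*)$$
is normal, unital and completely positive. Its preadjoint is therefore a contraction, and it is given by
$$\Phi_*=m^{-1}\sum_{j,k}\tau_{jk}\otimes\tau_{jk},\qquad(\tau_{jk}u)(g)=u^\circ(t_jgt_k^{-1}).$$
Each $\tau_{jk}$ is an algebra isomorphism of $B(G_0)$ onto the ideal of functions supported on the coset $t_j^{-1}G_0t_k$. Each coset occurs exactly $m$ times. Hence $\Phi_*$ takes approximate operator diagonals for $B(G_0)$ to approximate operator diagonals for $B(G)$. ∎

By Lemmas 5.1 and 8.1 and by (5.2), we may assume that Proposition 5.5 applies.

**The lower bound.** Let $D$ be a virtual operator diagonal. Let $R_e$ be the subgroup $\{(g,h):gN_e=hN_e\}$ of $G\times G$. Möbius inversion gives $q_f=\sum_{e\le f}\mu(e,f)e$. The characters $ge$ and $he'$ coincide exactly when $e=e'$ and $(g,h)\in R_e$. By (5.1),
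$$D(gq_f\otimes hq_{f'})=\sum_{e\le f,f'}\mu(e,f)\mu(e,f')\,1_{R_e}(g,h). \tag{8.1}$$

Regard the functions $1_{R_e}$ as states of $G\times G$ with the discrete topology. We claim that they are pairwise orthogonal.

Let $e\ne e'$. If $N_e\cap N_{e'}$ had finite index in both $N_e$ and $N_{e'}$, then $A(G/N_eN_{e'})$ would be a nonzero subspace of $A_e\cap A_{e'}$. So we may assume that $[N_e:N_e\cap N_{e'}]=\infty$. Consider the projection onto the vectors fixed by $N_e\times\{1\}$. The state $1_{R_e}$ takes the value $1$ on it. The state $1_{R_{e'}}$ takes the value $0$, since the base point of $(G\times G)/R_{e'}$ has infinite orbit under $N_e\times\{1\}$. This proves the claim.

By (8.1), the restriction of $D$ to the central summand given by $q_f\otimes q_{f'}$ has norm at least $\sum_e|\mu(e,f)\mu(e,f')|$. Summing over $f$ and $f'$ gives $\|D\|\ge\kappa(E)$. Every weak\* cluster point of an approximate operator diagonal is a virtual one, so $\mathrm{AM}(B(G))\ge\kappa(E)$.

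**The upper bound for distributive $E$.** Let $J$ be the set of join-irreducible elements of $E$. For a compact open subgroup $K$, put
$$L_f=\bigcap_{j\in J,\ j\le f}KN_j,\qquad L_o=G .$$
Each $1_{KN_j}$ is a state in $A_j$. By (5.3), $1_{L_f}$ is a state in $A_f$. Distributivity gives $L_e\cap L_f=L_{e\sqcup f}$. So for each $g\in G$ there is $e(g)\in E$ such that $g\in L_f$ exactly when $f\le e(g)$. Hence
$$\theta_e=\sum_{f\ge e}\mu(e,f)1_{L_f}$$
is the indicator function of $\{g:e(g)=e\}$. In particular, $\sum_e\theta_e=\mathbf 1$, and $\theta_e1_{L_k}=0$ unless $k\le e$.

The algebra $1_{L_e}A_e$ has identity $1_{L_e}$ and is a completely contractive homomorphic image of $A(G/N_e)$. It therefore has a contractive approximate operator diagonal $(d_{e,\alpha})$. Using a common index set, put
$$d_\alpha=\sum_e(\theta_e\otimes\theta_e)\,d_{e,\alpha}.$$
Then $\|d_\alpha\|\le\sum_e\|\theta_e\|^2\le\kappa(E)$. The images of $d_\alpha$ under multiplication converge to $\sum_e\theta_e=\mathbf 1$.

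Let $u\in A_k$ be supported in $KN_k\subset L_k$. If $k\not\le e$, then $u\theta_e=0$. If $k\le e$, then $u1_{L_e}\in1_{L_e}A_e$. It follows that $u\cdot d_\alpha-d_\alpha\cdot u\to0$.

The spaces $A_k\cap C_c(G/N_k)$ span a dense subspace of $B(G)$. By Theorem C, a single $K$ meets the support condition for any finite set of their elements. Therefore $\mathrm{AM}(B(G))\le\kappa(E)$.

**The possible values.** Put $m_e=\sum_{f\ge e}|\mu(e,f)|$, so that $m_1=1$. For $e\ne1$ we have $\sum_{f\ge e}\mu(e,f)=0$, so $m_e$ is a positive even integer. Hence
$$\kappa(E)\equiv1\pmod4,\qquad\kappa(E)\ge4|E|-3,$$
and equality holds for chains. Compact groups and Example 6.3(a) therefore realize every value $4n+1$.

If $E$ is not distributive, then $|E|\ge5$, and some $e$ has two upper covers. For this $e$ we have $m_e\ge4$. So $\kappa(E)\ge16+3\cdot4+1=29$. Thus every value of $\mathrm{AM}(B(G))$ below $29$ comes from a distributive lattice, and is an integer congruent to $1$ modulo $4$. ∎
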